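\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathbf{e}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Li}{Li}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\title[Lattice convex chains with a constrained number of vertices]{A short proof of the limit shape theorem for lattice convex chains with a constrained number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bureaux and Enriquez proved that a random lattice convex chain with at most $k$ vertices is close to an arc of parabola, whatever the rate at which $k$ tends to infinity. We give a short, self-contained proof which treats all rates at once. It uses no complex analysis, no local limit theorem and no continuous model. Instead, we delete one edge from a chain for the upper bound and add two edges for the lower bound. The same two bounds handle every possible exact number of vertices, and give the logarithmic asymptotics of the number of chains.
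\end{abstract}

\maketitle

\section{Introduction}

The study of convex curves through many lattice points goes back to Jarn\'{\i}k \cite{Ja}, who built the extremal ones by arranging short primitive vectors by slope. Questions about typical curves came much later. Call \emph{chain} a polygonal line that starts at the origin and whose edges are nonzero vectors of $\ZZ_+^2$ with strictly increasing slopes in $[0,\infty]$. For chains ending at $(n,n)$, the work of B\'ar\'any \cite{Ba95}, Sina\u{\i} \cite{Si} and Vershik \cite{Ve} established three facts:
\begin{enumerate}[\quad\bfseries (a)]
\item the logarithm of their number is of order $n^{2/3}$, with an explicit constant;
\item so is the number of vertices of a typical one;
\item after division by $n$, most of them are close to the arc of parabola
\[
\Par=\{(x,y)\in[0,1]^2:\sqrt y+\sqrt{1-x}=1\}=\{(2t-t^2,t^2):0\le t\le1\}.
\]
\end{enumerate}
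Bogachev and Zarbaliev \cite{BZ} developed Sina\u{\i}'s probabilistic method in full detail. The largest possible number of vertices, asymptotically $3\pi^{-2/3}n^{2/3}$, was found by Acketa and \v{Z}uni\'c \cite{AZ}, and \v{Z}uni\'c \cite{Zu} studied the limit shape of extremal polygons.

Vershik \cite{Ve} asked what becomes of \textbf{(c)} when the growth of the number of vertices is imposed. The answer is due to Bureaux and Enriquez \cite{BE06,BE17}.

\subsection{Main results}

Our purpose is to give a simple proof of their theorem.

\begin{theorem*}
Choose $\Gamma$ uniformly among the chains that end at $(n,n)$ and have at most $k$ vertices. If $n$ and $k$ both tend to infinity, then the Hausdorff distance $d_H(\Gamma/n,\Par)$ tends to $0$ in probability.
\end{theorem*}

We obtain it as Theorem~\ref{thm:atmost}, with an exponential bound. From now on we count edges rather than vertices, which only shifts $k$ by one.

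The proof in \cite{BE06,BE17} has two parts. For $k\gg\log n$, Sina\u{\i}'s product measure is modified by a weight $\lambda$ per edge. Its partition function is analysed by means of the Barnes zeta function, three parameters are calibrated, and a three-dimensional local limit theorem is proved by Fourier analysis. Conditioning on the endpoint costs a power of $n$, which is too much when $k$ is small. A second argument therefore treats $k\ll n^{1/3}$, by coupling with a continuous model whose limit shape is taken from \cite{Ba99,BRSZ}.

We keep the weighted measure of \cite{BE06}, as well as the use of exponential concentration under it. The difference is that we never condition on the endpoint. Deleting an edge bounds from above the number of atypical chains ending at $(n,n)$. Adding two edges to chains that stop a little short of $(n,n)$ bounds from below the total number of chains. The powers of $n$ in these two bounds cancel, so small $k$ needs no separate treatment. The only local information required concerns the number of edges, and we get it by choosing $\lambda$ so that $k-2$ is its most likely value.

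The closest precedent for avoiding a local limit theorem is the ``weak local limit estimate'' of B\'ar\'any, Bureaux and Lund \cite{BBL} for lattice zonotopes. It combines a central limit theorem with the monotonicity of the number of zonotopes in the endpoint. That argument does not preserve the number of edges, and it too loses a factor growing with $n$. The parametrization of $\Par$ above also appears in \cite{BBL}. Tilting a log-concave sequence to place its mode is a standard device; see for instance \cite{Pi}.

Our two bounds also recover the limit shape and the logarithmic enumeration obtained in \cite{BE06} for chains with exactly $k$ edges. Theorem~\ref{thm:exact} gives an exponential bound for all large $k$ for which a chain exists, including $k=O(\log n)$ and $k$ maximal. Theorem~\ref{thm:count} gives the enumeration.

\subsection{Organization of the paper}

Section~\ref{sec:sets} contains two deterministic lemmas, and Section~\ref{sec:model} studies the product measure. The proof of the main theorem is completed in Section~\ref{sec:shape}. The rest of the paper is not needed for it: Section~\ref{sec:exact} deals with an exact number of edges, and Section~\ref{sec:rect} with endpoints off the diagonal.

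\section{Chains as sets of vectors}\label{sec:sets}

Following Jarn\'{\i}k, we identify a chain $\Gamma$ with the set of its edges. Chains are thus the finite, possibly empty, sets of pairwise non-parallel nonzero vectors of $\ZZ_+^2$. Write $K(\Gamma)$ for the number of edges and $X(\Gamma)=(X_1,X_2)$ for their sum. Let $\Pi(n)$ be the set of chains ending at $(n,n)$, let $\Pi(n;k)$ be the subset of those with $k$ edges, and put $p(n;k)=|\Pi(n;k)|$.

We measure the length of a vector by $|x|=x_1+x_2$ and its direction by $\tau(x)=x_2/|x|\in[0,1]$, which increases with the slope. For $t\in[0,1]$ and $N>0$, set
\[
L_t(\Gamma)=\sum_{x\in\Gamma,\ \tau(x)\le t}|x|,
\qquad
D_N(\Gamma)=\sup_{0\le t\le1}\left|\frac{L_t(\Gamma)}{2N}-t\right|.
\]
The first lemma says that a chain whose length is spread evenly over the directions is close to the parabola.

\begin{lem}\label{lem:geom}
Every chain satisfies $d_H(\Gamma/N,\Par)\le10D_N$ and $|X_i-N|\le4ND_N$ for $i=1,2$.
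\end{lem}

\begin{proof}
Let $X^t$ be the sum of the edges with $\tau(x)\le t$; it is a point of the chain. Since $x_2=\tau(x)|x|$,
\[
X_2^t=\int_0^t(L_t-L_s)\,ds,\qquad X_1^t=L_t-X_2^t=(1-t)L_t+\int_0^tL_s\,ds.
\]
Replacing each $L_s$ by $2Ns$ turns these expressions into $Nt^2$ and $N(2t-t^2)$, with errors at most $4ND_N$ and $2ND_N$. The case $t=1$ is the second claim. Each edge $x$ ends at $X^{\tau(x)}$, and $|x|\le4ND_N$ because $|x|$ is a jump of $L$. The first claim follows.
\end{proof}

The second lemma is what will replace the local limit theorem.

\begin{lem}\label{lem:add}
Let $j\ge0$ and $R\ge4j+2$ be integers. If $\Acal$ is a set of chains with $j$ edges whose endpoints lie in $[0,n-R)^2$, then
\[
p(n;j+2)\ge\frac{R^2}{2(j+2)^2}\,|\Acal|.
\]
\end{lem}

\begin{proof}
Take $\Gamma\in\Acal$ and $x\in\{1,\dots,R\}^2$, and put $r=(n,n)-X(\Gamma)$. Both $x$ and $r-x$ have positive coordinates. Hence $\Gamma\cup\{x,r-x\}$ belongs to $\Pi(n;j+2)$, unless $x$ is parallel to $r$, or one of $x$, $r-x$ is parallel to an edge of $\Gamma$. The excluded points $x$ lie on $2j+1$ lines, so there are at most $(2j+1)R\le R^2/2$ of them. Finally, the pair $(\Gamma,x)$ is determined by the new chain with the two added edges marked, and there are at most $(j+2)^2$ markings.
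\end{proof}

\section{The product measure}\label{sec:model}

Let $\XX$ be the set of primitive vectors of $\ZZ_+^2$. For $\beta,\lambda>0$, give each chain the probability
\[
\PP(\Gamma)=\frac1Z\,\lambda^{K(\Gamma)}e^{-\beta L_1(\Gamma)}.
\]
Under $\PP$ the directions $v\in\XX$ are independent. In direction $v$, the absence of an edge has weight $1$, and the edge $mv$ has weight $\lambda e^{-\beta m|v|}$ for $m\ge1$. Thus $Z=Z_1(\beta,\lambda)$, where
\[
Z_t(\beta,\lambda)=\prod_{v\in\XX,\ \tau(v)\le t}(1+\lambda w_v),\qquad w_v=\frac1{e^{\beta|v|}-1}.
\]

\subsection{Estimate of the partition function}

Define
\[
U(\lambda)=\frac6{\pi^2}\int_0^\infty r\log\Bigl(1+\frac\lambda{e^r-1}\Bigr)dr.
\]
This function is increasing and concave, with $U(0)=0$ and $U'(0)=1$. In particular $U(\lambda)\le\lambda$, and $U(\lambda)/\lambda$ is nonincreasing.

\begin{lem}\label{lem:Z}
Fix $t\in[0,1]$. As $\beta\to0$, we have $\beta^2\log Z_t(\beta,\lambda)=tU(\lambda)+\lambda\,o(1)$, uniformly in $\lambda>0$.
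\end{lem}

\begin{proof}
Let $B(R)$ be the number of nonzero $x\in\ZZ_+^2$ with $\tau(x)\le t$ and $|x|\le R$, and let $A(R)$ be the number of primitive ones. Then $A(R)\le B(R)\le2R^2$ for all $R>0$, and $B(R)/R^2\to t/2$ as $R\to\infty$. M\"obius inversion gives $A(R)=\sum_{d\ge1}\mu(d)B(R/d)$, so $A(R)/R^2\to3t/\pi^2$ by dominated convergence.

Put $f(r)=\log(1+\lambda/(e^r-1))$. Then $0\le-f'(r)\le\lambda e^r/(e^r-1)^2$, and Fubini's theorem gives
\[
\log Z_t=\int_0^\infty A(r/\beta)\,|f'(r)|\,dr,\qquad U(\lambda)=\frac3{\pi^2}\int_0^\infty r^2|f'(r)|\,dr.
\]
Therefore
\[
|\beta^2\log Z_t-tU(\lambda)|\le\lambda\int_0^\infty\Bigl|\beta^2A(r/\beta)-\frac{3tr^2}{\pi^2}\Bigr|\frac{e^r}{(e^r-1)^2}\,dr.
\]
The last integral does not depend on $\lambda$, and it tends to $0$ by dominated convergence.
\end{proof}

From now on we fix $\Lambda\ge1$; the main theorem only needs $\Lambda=1$. We parametrize $\PP$ by $\lambda\in(0,\Lambda]$ and by a size $N>0$, setting
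\begin{equation}\label{eq:param}
\kappa=U(\lambda)^{1/3}N^{2/3},\qquad\beta=\kappa/N.
\end{equation}
Then $U(\lambda)/\beta^2=\kappa$ and $\kappa^3\le\lambda N^2\le\Lambda N^2$. So $N$ is large whenever $\kappa$ is, and $\beta\to0$ as $N\to\infty$. Since $\lambda/U(\lambda)$ is bounded on $(0,\Lambda]$, Lemma~\ref{lem:Z} gives, for fixed $t\in[0,1]$ and $a,b>0$,
\begin{equation}\label{eq:Z}
\log Z_t(a\beta,b\lambda)=\kappa\left(\frac{t\,U(b\lambda)}{a^2\,U(\lambda)}+o(1)\right)\qquad(N\to\infty),
\end{equation}
uniformly in $\lambda\in(0,\Lambda]$. In particular $\log Z\sim\kappa$. In what follows, ``large enough'' may depend on $\Lambda$ and on the small constants $\epsilon,\delta$, but never on $\lambda$.

\subsection{Exponential concentration}

\begin{lem}\label{lem:conc}
Let $\epsilon\in(0,1)$. For $N$ large enough,
$\PP(D_N>\epsilon)\le\dfrac8\epsilon\,e^{-\epsilon^2\kappa/20}$.
\end{lem}

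\begin{proof}
Fix $t$ and let $s=\pm\epsilon/8$. By independence, $\EE\,e^{s\beta L_t}=Z_t((1-s)\beta,\lambda)/Z_t(\beta,\lambda)$. So \eqref{eq:Z} gives
\[
\log\EE\,e^{s\beta(L_t-2Nt)}=\kappa\Bigl(t\bigl[(1-s)^{-2}-1-2s\bigr]+o(1)\Bigr)\le\kappa\,(4s^2+o(1)).
\]
As $4s^2-\epsilon|s|=-\epsilon^2/16$, Markov's inequality yields $\PP(|L_t-2Nt|>\epsilon N)\le2e^{-\epsilon^2\kappa/20}$ for $N$ large enough. Apply this at the points $t=i/m$, $0\le i\le m$, where $m=\lceil2/\epsilon\rceil$. There are at most $4/\epsilon$ such points. If $|L_t-2Nt|\le\epsilon N$ at all of them, then $D_N\le\epsilon$ because $L_t$ is nondecreasing.
\end{proof}

\subsection{Calibration of the number of edges}

Write $q_j=\PP(K=j)$, and call $j$ a \emph{mode} if $q_j$ is maximal.

\begin{lem}\label{lem:mode}
For $N$ large enough, the following statements hold.
\begin{enumerate}[(i)]
\item Every mode $j$ satisfies $j\le4\kappa$ and $q_j\ge1/(8\kappa+2)$.
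\item For every $k\ge2$ there are $\lambda\in(0,\Lambda]$ and a mode $j$ such that
\[
\text{either}\quad j=k-2,\qquad\text{or}\quad\lambda=\Lambda\ \text{ and }\ j\le k-2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $q_j=\lambda^j\sigma_j/Z$, where $\sigma_j$ is the $j$th elementary symmetric function of the $w_v$. Recall that $\sigma_j^2\ge\sigma_{j-1}\sigma_{j+1}$: a monomial in which $2i$ variables occur once and $j-i$ occur twice has coefficient $\binom{2i}i$ on the left and $\binom{2i}{i-1}$ on the right. So the ratios $\rho_j=q_{j+1}/q_j$ are nonincreasing in $j$. Also, by \eqref{eq:Z},
\[
\EE K=\sum_{v\in\XX}\frac{\lambda w_v}{1+\lambda w_v}\le\log Z\le2\kappa.
\]

(i) If $j$ is a mode, then $q_0\le\dots\le q_j$. Hence $j/2\le\EE[K\mid K\le j]\le\EE K\le2\kappa$. By Markov's inequality, the integers in $[0,4\kappa]$ carry probability at least $1/2$, which gives the bound on $q_j$.

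(ii) For fixed $N$, the ratio $\rho_{k-2}$ is a continuous function of $\lambda$. As $\lambda\to0$ we have $\kappa\to0$, so $q_0=1/Z\to1$ and $\rho_{k-2}\le\rho_0\to0$. If $\rho_{k-2}=1$ for some $\lambda\le\Lambda$, then $k-2$ is a mode for this $\lambda$. Otherwise $\rho_{k-2}<1$ at $\lambda=\Lambda$, and there every mode is at most $k-2$.
\end{proof}

\section{Limit shape}\label{sec:shape}

\begin{theorem}\label{thm:atmost}
There is an absolute constant $c>0$ with the following property. Let $\eta\in(0,1)$, and let $n$ and $k$ be large enough in terms of $\eta$. Among the chains of $\Pi(n)$ with at most $k$ edges, the proportion that satisfy $d_H(\Gamma/n,\Par)>\eta$ is at most
\[
\exp\bigl(-c\,\eta^2\min(k,n^{2/3})\bigr).
\]
\end{theorem}

We use the measure $\PP$ at a size slightly smaller than $n$, in order to leave room for two more edges. Given $\delta\in(0,1)$, we set
\[
N=\frac n{1+5\delta}.
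\]

\begin{lem}[Adding two edges]\label{lem:lower}
If $\kappa$ is large enough and $j$ is a mode, then
\[
p(n;j+2)\ge Z\,\lambda^{-j-1}e^{(2-3\delta)\kappa}.
\]
\end{lem}

\begin{proof}
Let $\Acal=\{K=j,\ D_N\le\delta\}$. By Lemmas~\ref{lem:conc} and~\ref{lem:mode}(i), $\PP(\Acal)\ge1/(9\kappa)$. Every chain of $\Acal$ has $\beta L_1\ge2(1-\delta)\kappa$, so
\[
|\Acal|\ge\frac1{9\kappa}\,Z\,\lambda^{-j}e^{2(1-\delta)\kappa}.
\]
By Lemma~\ref{lem:geom}, these chains have $X_i\le(1+4\delta)N=n-\delta N$. Since $j\le4\kappa=O(N^{2/3})$, Lemma~\ref{lem:add} applies with $R=\lceil\delta N/2\rceil$. Using $j+2\le5\kappa$ and $N^2\ge\kappa^3/\lambda$, we obtain
\[
p(n;j+2)\ge\frac{\delta^2N^2}{200\,\kappa^2}\,|\Acal|\ge\frac{\delta^2}{1800}\,Z\,\lambda^{-j-1}e^{2(1-\delta)\kappa}.
\]
It remains to take $\kappa$ so large that $e^{-\delta\kappa}\le\delta^2/1800$.
\end{proof}

For $\Gamma\in\Pi(n)$, let $\Gamma^-$ be $\Gamma$ with its last edge removed. The map $\Gamma\mapsto\Gamma^-$ is injective, since the missing edge is $(n,n)-X(\Gamma^-)$. Moreover $\beta L_1(\Gamma^-)\le2\beta n=(2+10\delta)\kappa$. Consequently, for every $\Bcal\subset\Pi(n)$,
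\begin{equation}\label{eq:delete}
\sum_{\Gamma\in\Bcal}\lambda^{K(\Gamma)-1}\le Z\,e^{(2+10\delta)\kappa}\;\PP\bigl(\{\Gamma^-:\Gamma\in\Bcal\}\bigr).
\end{equation}

\begin{lem}[Deleting one edge]\label{lem:upper}
Let $\epsilon\in(0,1)$ and $\delta\le\epsilon/10$. Let $\Bcal$ be the set of $\Gamma\in\Pi(n)$ with $d_H(\Gamma/n,\Par)>30\epsilon$. For $n$ large enough,
\[
\sum_{\Gamma\in\Bcal}\lambda^{K(\Gamma)-1}\le\frac8\epsilon\,Z\,e^{(2+10\delta-\epsilon^2/20)\kappa}.
\]
\end{lem}

\begin{proof}
Suppose that $\Gamma\in\Pi(n)$ and $D_N(\Gamma^-)\le\epsilon$. The deleted edge has length $2n-L_1(\Gamma^-)\le2(n-N)+2\epsilon N$. Hence, for every $t$,
\[
|L_t(\Gamma)-2nt|\le4(n-N)+4\epsilon N=(20\delta+4\epsilon)N\le6\epsilon n.
\]
Thus $D_n(\Gamma)\le3\epsilon$, and $\Gamma\notin\Bcal$ by Lemma~\ref{lem:geom}. So the event in \eqref{eq:delete} is contained in $\{D_N>\epsilon\}$, and Lemma~\ref{lem:conc} concludes.
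\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atmost}]
Put $\epsilon=\eta/30$ and $\delta=\epsilon^2/600$, and let $\Bcal$ be as in Lemma~\ref{lem:upper}. We divide the bound of that lemma by the bound of Lemma~\ref{lem:lower}. Since $13\delta-\epsilon^2/20<-\epsilon^2/40$, we find that for $\kappa$ large enough and every mode $j$,
\begin{equation}\label{eq:key}
\sum_{\Gamma\in\Bcal}\lambda^{K(\Gamma)-j-2}\le e^{-\epsilon^2\kappa/40}\,p(n;j+2).
\end{equation}
Now take $\Lambda=1$, and choose $\lambda$ and $j$ by Lemma~\ref{lem:mode}(ii). In the first case, $j+2=k$, $\lambda\le1$ and $\kappa\ge(k-2)/4$. In the second case, $j+2\le k$, $\lambda=1$ and $\kappa=U(1)^{1/3}N^{2/3}$.

In both cases $\kappa$ is at least an absolute constant times $\min(k,n^{2/3})$, so \eqref{eq:key} applies. In both cases, too, every chain of $\Bcal$ with at most $k$ edges contributes at least $1$ to the left side. Finally, $p(n;j+2)$ is at most the number of chains of $\Pi(n)$ with at most $k$ edges. The theorem follows.
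\end{proof}

\section{Chains with an exact number of edges}\label{sec:exact}

\subsection{Location of the mode}

We now allow $\Lambda>1$. Define
\[
V(\lambda)=\lambda U'(\lambda)=\frac6{\pi^2}\int_0^\infty\frac{\lambda\,r\,dr}{e^r-1+\lambda},\qquad
\cc(\lambda)=\frac{V(\lambda)}{U(\lambda)^{2/3}},\qquad
\ee(\lambda)=3U(\lambda)^{1/3}-\cc(\lambda)\log\lambda.
\]
Expanding the logarithm in the definition of $U$ gives $U(\lambda)=(\zeta(3)-\Li_3(1-\lambda))/\zeta(2)$ for $0<\lambda<2$, hence for all $\lambda>0$ by analyticity. So $\cc$ and $\ee$ are the functions introduced in \cite{BE06}.

\begin{lem}\label{lem:location}
The following statements hold.
\begin{enumerate}[(i)]
\item As $\kappa\to\infty$, every mode satisfies $j\sim\kappa V(\lambda)/U(\lambda)=\cc(\lambda)N^{2/3}$, uniformly in $\lambda\in(0,\Lambda]$.
\item As $\lambda\to0$, $U\sim V\sim\lambda$. As $\lambda\to\infty$, $U\sim\pi^{-2}\log^3\lambda$ and $V\sim3\pi^{-2}\log^2\lambda$.
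\item The function $\cc$ is an increasing bijection from $(0,\infty)$ onto $(0,3\pi^{-2/3})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For fixed real $s$, we have $q_je^{sj}\le\EE\,e^{sK}=Z_1(\beta,e^s\lambda)/Z$. By Lemma~\ref{lem:mode}(i), \eqref{eq:Z} and the concavity of $U$,
\[
\frac{sj}\kappa\le\frac{U(e^s\lambda)-U(\lambda)}{U(\lambda)}+o(1)\le(e^s-1)\frac{V(\lambda)}{U(\lambda)}+o(1).
\]
Take $s$ small, of either sign, and note that $U'(\Lambda)\le V/U\le1$ on $(0,\Lambda]$.

(ii) The first claim follows from $U'(0)=1$. For $\lambda\ge1$, the fraction $\lambda/(e^r-1+\lambda)$ differs from $\mathbf 1_{\{r\le\log\lambda\}}$ by at most $e^{-|r-\log\lambda|}$. This gives the estimate of $V$, and the estimate of $U$ follows by integration.

(iii) By H\"older's inequality, $\log Z_1(\beta,e^s)$ is convex in $(\beta,s)$. Hence $U(e^s)/b^2=\lim_{h\to0}h^2\log Z_1(hb,e^s)$ is convex in $(b,s)$, and
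\[
3U(e^s)^{1/3}=\min_{b>0}\bigl(2b+U(e^s)/b^2\bigr)
\]
is convex in $s$. Its derivative is $\cc(e^s)$, so $\cc$ is nondecreasing. By (ii), the limits of $\cc$ are $0$ and $3\pi^{-2/3}$. Being analytic and nonconstant, $\cc$ is strictly increasing.
\end{proof}

\subsection{Limit shape}

\begin{theorem}\label{thm:exact}
There is an absolute constant $c>0$ such that, for every $\eta\in(0,1)$, every $k$ large enough in terms of $\eta$, and every $n$,
\[
\bigl|\{\Gamma\in\Pi(n;k):d_H(\Gamma/n,\Par)>\eta\}\bigr|\le e^{-c\eta^2k}\,p(n;k).
\]
\end{theorem}

\begin{proof}
We may assume $k\le2n$, since otherwise $\Pi(n;k)$ is empty; so $n$ is large. Take $\epsilon$, $\delta$ and $\Bcal$ as in the proof of Theorem~\ref{thm:atmost}. By Lemma~\ref{lem:location}(ii), we can fix $\Lambda>1$ with $V(\Lambda)\log\Lambda>(3-\delta)U(\Lambda)$. Choose $\lambda$ and $j$ by Lemma~\ref{lem:mode}(ii).

If $j=k-2$, then $\kappa\ge(k-2)/4$. The result follows by keeping only the chains with $k$ edges in \eqref{eq:key}, whose proof is valid for every fixed $\Lambda$.

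Otherwise $\lambda=\Lambda$ and $j\le k-2$, and $\kappa=U(\Lambda)^{1/3}N^{2/3}$ is large. Lemma~\ref{lem:location}(i) gives $(k-1)\log\Lambda\ge j\log\Lambda\ge(3-\delta)\kappa$. Since $Z\le e^{(1+\delta)\kappa}$, Lemma~\ref{lem:upper} yields
\[
|\Bcal\cap\Pi(n;k)|\le\frac8\epsilon\,e^{(12\delta-\epsilon^2/20)\kappa}<1.
\]
In this case there is no exceptional chain at all.
\end{proof}

\subsection{Combinatorial analysis}

\begin{theorem}\label{thm:count}
Let $n$ and $k$ tend to infinity.
\begin{itemize}
\item If $k\sim\cc(\ell)\,n^{2/3}$ for some $\ell\in(0,\infty)$, then $n^{-2/3}\log p(n;k)\to\ee(\ell)$.
\item If $k=o(n^{2/3})$, then $p(n;k)=(n^2/k^3)^{k-1}e^{3k+o(k)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\Lambda=\ell+1$ in the first case and $\Lambda=1$ in the second. Fix $\delta$ so small that $\limsup k/N^{2/3}<\cc(\Lambda)$. By Lemma~\ref{lem:location}(i), the second alternative of Lemma~\ref{lem:mode}(ii) is eventually impossible. So $k-2$ is a mode for some $\lambda\le\Lambda$, and then $\kappa\to\infty$ and $k\sim\cc(\lambda)N^{2/3}$. We combine Lemma~\ref{lem:lower} with \eqref{eq:delete} for $\Bcal=\Pi(n;k)$, bounding the probability there by $1$. As $\log Z\sim\kappa$, we get for large $n$
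\begin{equation}\label{eq:count}
\bigl|\log p(n;k)+(k-1)\log\lambda-3\kappa\bigr|\le11\delta\kappa.
\end{equation}
In the first case, $\lambda$ converges to $\cc^{-1}\bigl((1+5\delta)^{2/3}\cc(\ell)\bigr)$, which tends to $\ell$ as $\delta\to0$. In the second case $\lambda\to0$, so that $\kappa\sim k$ and
\[
\lambda\sim U(\lambda)=\kappa^3/N^2\sim(1+5\delta)^2k^3/n^2.
\]
In either case, substitute in \eqref{eq:count}, let $n\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{Other endpoints}\label{sec:rect}

As in \cite{BE06}, one may take an endpoint $(n_1,n_2)$ with $1/M\le n_1/n_2\le M$ for a fixed $M$. Put $n=\sqrt{n_1n_2}$ and $Tx=(nx_1/n_1,\,nx_2/n_2)$. The three theorems remain true with $T\Gamma/n$ in place of $\Gamma/n$, the thresholds now depending on $M$.

To see this, replace $|x|$ and $\tau(x)$ by $|Tx|$ and $\tau(Tx)$ throughout, and apply Lemma~\ref{lem:geom} to $T\Gamma$. We still have $k\le n_1+n_2=O(n)$ for every chain, and only two steps need adjusting.

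In Lemma~\ref{lem:Z}, $B(R)$ now counts the nonzero lattice points of a triangle with diameter $O(R)$ and area $tR^2/2$, because $\det T=1$. So $B(R)=O(R^2)$ for all $R>0$ and $B(R)/R^2\to t/2$, both uniformly in $n_1/n_2$. This is all that the proof uses.

In Lemma~\ref{lem:lower}, each coordinate of $(n_1,n_2)-X(\Gamma)$ is at least $\delta N/\sqrt M$ for $\Gamma\in\Acal$. The proof of Lemma~\ref{lem:add} therefore applies with $R=\lceil\delta N/(2\sqrt M)\rceil$, and the constant $1800$ becomes $1800M$.

\begin{thebibliography}{99}

\bibitem{AZ} D. M. Acketa and J. D. \v{Z}uni\'c, \emph{On the maximal number of edges of convex digital polygons included into an $m\times m$-grid}, J. Combin. Theory Ser. A \textbf{69} (1995), 358--368.

\bibitem{Ba95} I. B\'ar\'any, \emph{The limit shape of convex lattice polygons}, Discrete Comput. Geom. \textbf{13} (1995), 279--295.

\bibitem{Ba99} I. B\'ar\'any, \emph{Sylvester's question: the probability that $n$ points are in convex position}, Ann. Probab. \textbf{27} (1999), 2020--2034.

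\bibitem{BBL} I. B\'ar\'any, J. Bureaux and B. Lund, \emph{Convex cones, integral zonotopes, limit shape}, Adv. Math. \textbf{331} (2018), 143--169.

\bibitem{BRSZ} I. B\'ar\'any, G. Rote, W. Steiger and C.-H. Zhang, \emph{A central limit theorem for convex chains in the square}, Discrete Comput. Geom. \textbf{23} (2000), 35--50.

\bibitem{BZ} L. V. Bogachev and S. M. Zarbaliev, \emph{Universality of the limit shape of convex lattice polygonal lines}, Ann. Probab. \textbf{39} (2011), 2271--2317.

\bibitem{BE06} J. Bureaux and N. Enriquez, \emph{Lattice convex chains in the plane}, arXiv:math/0612770.

\bibitem{BE17} J. Bureaux and N. Enriquez, \emph{Asymptotics of convex lattice polygonal lines with a constrained number of vertices}, Israel J. Math. \textbf{222} (2017); arXiv:1606.05062.

\bibitem{Ja} V. Jarn\'{\i}k, \emph{\"Uber die Gitterpunkte auf konvexen Kurven}, Math. Z. \textbf{24} (1926), 500--518.

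\bibitem{Pi} J. Pitman, \emph{Probabilistic bounds on the coefficients of polynomials with only real zeros}, J. Combin. Theory Ser. A \textbf{77} (1997), 279--303.

\bibitem{Si} Ya. G. Sina\u{\i}, \emph{A probabilistic approach to the analysis of the statistics of convex polygonal lines}, Funct. Anal. Appl. \textbf{28} (1994), 108--113.

\bibitem{Ve} A. M. Vershik, \emph{The limit shape of convex lattice polygons and related topics}, Funct. Anal. Appl. \textbf{28} (1994), 13--20.

\bibitem{Zu} J. \v{Z}uni\'c, \emph{Limit shape of convex lattice polygons having the minimal $L_\infty$ diameter w.r.t.\ the number of their vertices}, Discrete Math. \textbf{187} (1998), 245--254.

\end{thebibliography}

\end{document}
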